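\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\ot}{\otimes}
\newcommand{\Nic}{\mathfrak{B}}
\newcommand{\oU}{\overline{U}}
\newcommand{\oH}{\overline{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{On the Algebra Types of Pointed Hopf Algebras and Kaplansky's 10th Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Kaplansky's 10th conjecture predicted that the Hopf algebras of a fixed dimension fall into finitely many isomorphism classes. Gelaki \cite{G} refuted it, over any infinite field with a root of unity of order $n>2$, by means of a family ${\cal U}_{(n,N,\nu,q,\alpha,\beta,\gamma)}$ of pointed Hopf algebras of dimension $Nn^2$. Other counterexamples were found independently in \cite{AS1,BDG,Mu}. Over $\mathbb C$, infinite families exist in dimension $32$ \cite{B,Gr1}, and Ng and Wang \cite{NW} have recently shown that there are none in smaller dimension. Masuoka \cite{Ma} observed that the members of each of the original families are cocycle deformations of one another. Etingof and Gelaki \cite{EG} then strengthened the counterexamples by finding families with infinitely many inequivalent tensor categories of modules.

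The families of \cite{EG} still have only finitely many underlying algebras and coalgebras. This led Etingof and Gelaki to ask, in the introduction of that paper, whether the complex Hopf algebras of a given dimension always have finitely many algebra types, and to call for a counterexample. We have found no answer in the literature.

This paper has three aims. The first is {\bf to answer the question of Etingof and Gelaki in the negative}. Over any infinite field with a root of unity of order $n\ge2$, we give a family of pointed Hopf algebras of dimension $Nn^7$ whose underlying algebras lie in infinitely many Morita equivalence classes. Here $N>n$ is any multiple of $n$ which is non-zero in the field. So Kaplansky's conjecture fails even if one forgets the comultiplication and keeps only the linear category of modules. The smallest of our examples have dimension $512$ and are defined over $\mathbb Q$; we do not know whether $512$ is optimal. The second aim is to obtain similar statements for derived categories, for self dual Hopf algebras, and for the coalgebras underlying quasitriangular Hopf algebras. The third is to show that the number of parameters of the algebra structure can grow like the square of the logarithm of the dimension.

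The idea is the following. For generic parameters, the non-trivial part of Gelaki's algebra is semisimple, so the parameter is seen only by tensor products. We adjoin a Nichols algebra to a central extension of Gelaki's Hopf algebra. The parameter then appears in the quadratic relations of the quiver of the resulting algebra.

Section 1 recalls Nichols algebras and attaches to every finite dimensional algebra a finite set of scalars, which by {\bf Lemma \ref{inv}} is a Morita invariant. Section 2 contains the construction, summarized in {\bf Proposition \ref{general}}.

Section 3 treats a one-parameter sub-family $H_t$. We compute one of its invariants in {\bf Proposition \ref{value}} and deduce the main result, {\bf Theorem \ref{main}}. The question of \cite{EG} is answered in {\bf Corollary \ref{kap}}, and the variants above are {\bf Corollary \ref{variants}}. In {\bf Example \ref{512}} we list an explicit sequence of pairwise inequivalent algebras of dimension $512$.

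Section 4 treats a second sub-family. By {\bf Theorem \ref{many}}, for even $m\ge4$ the algebras underlying pointed Hopf algebras of dimension $2^{4m+1}$ depend on at least $m(m-1)/2$ parameters.

\section{Preliminaries}
We work over a field $k$. Algebras are non-zero, and Morita and derived equivalences are $k$-linear. Morita equivalence always refers to algebras, not to tensor categories. We write $[Y:X]$ for the multiplicity of a simple module $X$ in a module $Y$.

We use the following standard facts; see \cite{AS2,R}. Let $U$ be a finite dimensional Hopf algebra. A Yetter--Drinfeld module over $U$ is a left module and left comodule $V$, with coaction $\delta(v)=v_{(-1)}\ot v_{(0)}$, such that
\begin{equation}\label{yd}
\delta(u\cdot v)=u_{(1)}v_{(-1)}S(u_{(3)})\ot u_{(2)}\cdot v_{(0)}.
\end{equation}
It suffices to check this on algebra generators $u$. The braiding $\sigma(v\ot w)=v_{(-1)}\cdot w\ot v_{(0)}$ is $U$-linear. The Nichols algebra of $V$ is
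$$\Nic(V)=\bigoplus_{d\ge0}V^{\ot d}/\ker\Omega_d,$$
where $\Omega_d$ is the sum of the lifts of all permutations of $d$ letters, each written as a reduced word in $\sigma$. Thus $\Omega_2=1+\sigma$, and
\begin{equation}\label{shuffle}
\Omega_{i+j}=\mathrm{Sh}_{i,j}\circ(\Omega_i\ot\Omega_j),
\end{equation}
where $\mathrm{Sh}_{i,j}$ is the sum of the lifts of the $(i,j)$-shuffles. The biproduct $\Nic(V)\#U$ is a Hopf algebra on the space $\Nic(V)\ot U$, in which
$$uv=(u_{(1)}\cdot v)u_{(2)},\qquad \Delta(v)=v\ot1+v_{(-1)}\ot v_{(0)}\qquad(u\in U,\ v\in V).$$
A Hopf algebra generated by grouplike and skew primitive elements is pointed \cite[Lemma 1.1]{G}.

For the rest of this section $k$ is algebraically closed. Let $A$ be a finite dimensional algebra, let $J$ be the radical of its basic algebra, and put
$$\Gamma=\Gamma_A=\bigoplus_{d\ge0}\Gamma(d),\qquad \Gamma(d)=J^d/J^{d+1}.$$
The algebra $\Gamma(0)$ is a product of copies of $k$, and we call its primitive idempotents {\em vertices}. For vertices $e,f$ put $E(f,e)=f\Gamma(1)e$. We assign a {\em value} to two types of configurations of vertices.

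\begin{description}
\item[Type I.] Let $e_0,e_1,e_2,e_3$ be distinct vertices such that the spaces $E(e_l,e_0)$ and $E(e_3,e_l)$, $l=1,2$, have dimension $2$. In each of them choose a basis indexed by $\{0,1\}$. Let $P_{ij}$ be the product of the $i$th basis vector of $E(e_3,e_1)$ and the $j$th basis vector of $E(e_1,e_0)$. Define $Q_{ij}$ likewise, with $e_2$ in place of $e_1$. We require that $(P_{ij})$ and $(Q_{ij})$ be bases of the same subspace of $\Gamma(2)$. Define $4\times4$ matrices $\tau,\tau'$ by
$$P_{ij}=\sum_{i',j'}\tau_{ij,i'j'}Q_{i'j'},\qquad \tau'_{ii',jj'}=\tau_{ij,i'j'}.$$
The value is $\det\tau'/\det\tau$.

\item[Type II.] Let $e,f,e_1,\dots,e_4$ be distinct vertices such that all $E(e_l,e)$ and $E(f,e_l)$ have dimension $1$. Let $p_l$ span $E(f,e_l)E(e_l,e)$. We require that $p_1,\dots,p_4$ span four distinct lines in a plane. Write $p_i=\tau_{i3}p_3+\tau_{i4}p_4$ for $i=1,2$. The value is the cross ratio $\tau_{13}\tau_{24}/(\tau_{14}\tau_{23})$.
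\end{description}
The determinants in Type I are well known invariants of $2\times2\times2\times2$ tensors; see \cite{LT}. Let $I(A)\subset k$ be the set of values of all configurations of both types.

\begin{Lemma}\label{inv}
The set $I(A)$ is finite and depends only on the Morita class of $A$. It is contained in $I(A\times A')$ and in $I(A\ot A')$ for every finite dimensional algebra $A'$.
\end{Lemma}
\begin{proof}
In Type I, changing one of the four bases transforms one of the four indices of $\tau$ by some $g\in GL_2(k)$. This multiplies both $\det\tau$ and $\det\tau'$ by $(\det g)^2$. In Type II, rescaling the $p_l$ does not affect the cross ratio. So a value depends only on the ordered list of vertices, and $I(A)$ is finite. It is determined by $\Gamma_A$, hence by the Morita class of $A$.

We have $\Gamma_{A\times A'}=\Gamma_A\times\Gamma_{A'}$, which gives the first inclusion. Since $k$ is algebraically closed, we also have $\Gamma_{A\ot A'}=\Gamma_A\ot\Gamma_{A'}$. Fix a vertex $e'$ of $A'$. For distinct vertices $e,f$ of $A$ we get $E(f\ot e',e\ot e')=E(f,e)\ot e'$. So tensoring with $e'$ takes a configuration to a configuration with the same value.
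\end{proof}

The next lemma is known; the argument is that of \cite{HS}.

\begin{Lemma}\label{derived}
Up to isomorphism, only countably many algebras are derived equivalent to a given finite dimensional algebra $A$.
\end{Lemma}
\begin{proof}
By Rickard's theorem \cite{Ri}, such an algebra is $\End(T)^{op}$ for a bounded complex $T$ of finitely generated projective $A$-modules with $\Hom(T,T[1])=0$, morphisms being taken up to homotopy. There are countably many possibilities for the graded module $P$ underlying $T$. The differentials on $P$ form an affine variety, on which the group of graded automorphisms of $P$ acts. The tangent space at $T$ consists of chain maps $T\to T[1]$, and the differential of the orbit map has the null-homotopic maps as its image. So this differential is surjective, and the orbit of $T$ is open. A variety has only finitely many open orbits.
\end{proof}

\section{The Family $H_{n,N,q,\alpha,\lambda}$}
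Fix $n\ge2$, a primitive $n$th root of unity $q\in k$, and a multiple $N>n$ of $n$ which is non-zero in $k$. Fix also an even integer $m\ge2$, and assume that $m=2$ or $n=2$. Put $q_i=q$ for odd $i$ and $q_i=q^{-1}$ for even $i$, where $1\le i\le m$. Then $q_iq_j=1$ whenever $i\ne j$.

Let $G$ be the abelian group with generators $g_1,\dots,g_m$ and relations $g_1^N=1$ and $g_1^n=\dots=g_m^n$. Its order is $Nn^{m-1}$. Choose scalars $\alpha_i$, and scalars $\lambda_{ij}$ for $i\neq j$ with $\lambda_{ij}=-q_j\lambda_{ji}$. Let $U$ be the algebra generated by $kG$ and $x_1,\dots,x_m$, subject to
\begin{equation}\label{urel}
\begin{gathered}
g_jx_i=q_ix_ig_j\quad(\text{all }i,j),\qquad x_i^n=\alpha_i(g_i^n-1),\\
x_jx_i-q_ix_ix_j=\lambda_{ji}(1-g_ig_j)\quad(i\ne j).
\end{gathered}
\end{equation}
This is a lifting of a quantum linear space in the sense of \cite{AS1}. It is a Hopf algebra in which the $g_i$ are grouplike and $\Delta(x_i)=x_i\ot1+g_i\ot x_i$. It has the basis $x_1^{l_1}\cdots x_m^{l_m}g$, where $0\le l_i<n$ and $g\in G$.

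The usual proof of these facts works over our field $k$. Given the first relation, both sides of the second are skew primitive for $g_i^n$, and both sides of the third are skew primitive for $g_ig_j$. The basis comes from the Diamond Lemma. The overlaps $x_jx_i^n$ and $x_j^nx_i$ are resolved by
$$x_jx_i^n-x_i^nx_j=\lambda_{ji}\sum_{l=0}^{n-1}(q_i^l-q_i^{-l}g_ig_j)x_i^{n-1}=0.$$
The overlaps $x_lx_jx_i$ occur only for $n=2$. Then the $g_ig_j$ are central, and they are resolved as in a Clifford algebra. The other overlaps are immediate, since $g_i^n$ is central and the relations are homogeneous under conjugation by $G$.

The element $c=\prod_{l=1}^{m/2}g_{2l}g_{2l-1}^{-1}$ is central in $U$. Put $h_i=c$ for odd $i$ and $h_i=c^{-1}$ for even $i$, and put $\kappa_{ji}=\lambda_{ji}(1-q_i^{-1})$. On a space $V_i$ with basis $v_i,v_i'$ define, for $j\ne i$,
\begin{align*}
g_i\cdot v_i&=q_i^{-1}v_i,& g_j\cdot v_i&=v_i,& x_i\cdot v_i&=v_i',& x_j\cdot v_i&=0,\\
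g_i\cdot v_i'&=v_i',& g_j\cdot v_i'&=q_iv_i',& x_i\cdot v_i'&=0,& x_j\cdot v_i'&=\kappa_{ji}v_i,
\end{align*}
$$\delta(v_i)=h_i\ot v_i,\qquad \delta(v_i')=(1-q_i^{-1})h_ix_i\ot v_i+h_ig_i\ot v_i'.$$
Note that $c$ acts on every $V_j$ by $q$, so $h_i$ acts on every $V_j$ by $q_i$.

\begin{Lemma}
Each $V_i$ is a Yetter--Drinfeld module over $U$.
\end{Lemma}
\begin{proof}
Write $v,v'$ for $v_i,v_i'$. The relations of $G$ and the first relation in (\ref{urel}) hold on $V_i$, and all $x_j^2$ and $g_j^n-1$ act by zero. Both sides of the third relation act by $\kappa_{ji}$ on $v$ and by $\lambda_{ji}(1-q_i)$ on $v'$. For two indices different from $i$ we have $n=2$, and both sides of the corresponding relation act by zero. So $V_i$ is a module. It is a comodule by the formula for $\Delta(x_i)$.

Condition (\ref{yd}) is clear for $u\in G$. For $u=x_l$ and $z\in V_i$, its right side is
$$x_lz_{(-1)}\ot z_{(0)}+g_lz_{(-1)}\ot x_l\cdot z_{(0)}-g_lz_{(-1)}g_l^{-1}x_l\ot g_l\cdot z_{(0)}.$$
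For $z=v$ this is $\delta(v')$ if $l=i$, and $0$ otherwise. For $z=v'$ and $l=i$ it is
$$h_i\bigl((1-q_i^{-1})g_ix_i+x_ig_i-g_ix_i\bigr)\ot v'=0.$$
For $z=v'$ and $l=j\ne i$ it is
$$h_i\bigl((1-q_i^{-1})(x_jx_i-q_ix_ix_j)+\kappa_{ji}g_ig_j\bigr)\ot v+h_i(x_jg_i-q_ig_ix_j)\ot v',$$
which equals $\kappa_{ji}h_i\ot v$. In each case we obtain $\delta(x_l\cdot z)$.
\end{proof}

Define
$$R=\Nic(V_1\oplus\dots\oplus V_m),\qquad H=H_{n,N,q,\alpha,\lambda}=R\#U.$$
Both are graded by $\mathbb N^m$, with $V_i$ in the degree given by the $i$th unit vector and $U$ in degree zero. We write $R(d)$ and $H(d)$ for the homogeneous components, where $d$ is either a multidegree or a total degree.

\begin{Proposition}\label{general}
With the notation above:
\begin{enumerate}
\item $\Nic(V_i)$ is the commutative algebra $k[v_i,v_i']/(v_i^n,v_i'^n)$.
\item Multiplication $\Nic(V_1)\ot\dots\ot\Nic(V_m)\to R$ is an isomorphism of $U$-modules.
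\item $H$ is a pointed Hopf algebra of dimension $Nn^{4m-1}$.
\item In $H$, the element $v_i$ commutes with $g_j$ and $x_j$ for $j\ne i$, and
\begin{gather*}
g_iv_i=q_i^{-1}v_ig_i,\qquad v_iv_j=q_iv_jv_i\quad(j\ne i),\\
x_iv_i^2-(1+q_i^{-1})v_ix_iv_i+q_i^{-1}v_i^2x_i=0.
\end{gather*}
\end{enumerate}
\end{Proposition}
\begin{proof}
1. Write $v,v'$ for $v_i,v_i'$. The braiding multiplies $v\ot v$ and $v'\ot v'$ by $q_i$, and
\begin{equation}\label{hecke}
\sigma(v\ot v')=q_iv'\ot v,\qquad \sigma(v'\ot v)=v\ot v'+(q_i-1)v'\ot v.
\end{equation}
So $1+\sigma$ kills $v\ot v'-v'\ot v$. Next, $\Omega_d$ multiplies $v^{\ot d}$ and $v'^{\ot d}$ by the quantum factorial $(d)_{q_i}!$, which vanishes exactly for $d\ge n$. Thus the stated relations hold. By (\ref{shuffle}) and the first formula of (\ref{hecke}), the coefficient of $v^{\ot j}\ot v'^{\ot l}$ in its own image under $\Omega_{j+l}$ is $(j)_{q_i}!\,(l)_{q_i}!$. Hence $v^jv'^l\ne0$ for $j,l<n$. These monomials are linearly independent, because $\sigma$ preserves the number of factors $v$ and the number of factors $v'$.

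2. This is an instance of a result of Gra\~na \cite{Gr2}; we include the argument. Let $i\ne j$. Then $\sigma(v_i\ot v_j)=q_iv_j\ot v_i$, so $\sigma^2$ fixes $v_i\ot v_j$. Applying $x_i$, $x_j$ and $x_ix_j$ shows that this vector generates the module $V_i\ot V_j$. Hence $\sigma^2=1$ on $V_i\ot V_j$, and $z-\sigma(z)\in\ker\Omega_2$ for all $z$ in this space. It follows that $V_iV_j=V_jV_i$ in $R$, so the map is surjective. By (\ref{shuffle}), the component of $\Omega_{d_1+\dots+d_m}$ from $V_1^{\ot d_1}\ot\dots\ot V_m^{\ot d_m}$ to itself is $\Omega_{d_1}\ot\dots\ot\Omega_{d_m}$. So the map is injective.

3. We have $\dim R=n^{2m}$ and $\dim U=Nn^{2m-1}$. In $H$ we have $v_i'=x_iv_i-q_i^{-1}v_ix_i$. So $H$ is generated by $G$ and the skew primitive elements $x_i,v_i$.

4. The last relation is $v_i'v_i=v_iv_i'$, and $v_iv_j=q_iv_jv_i$ was obtained in part 2. The others follow from the multiplication rule of the biproduct.
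\end{proof}

\begin{Remark}
$H$ is a lifting of a Nichols algebra of Cartan type $A_2\times\dots\times A_2$, in which only one vertex of each component is linked. Over $\mathbb C$ it therefore belongs to the class of Hopf algebras described in \cite{AS3,AG}. What is new here is the behaviour of the underlying algebras. By \cite{AG} such liftings are cocycle deformations of their graded versions, so they do not give infinitely many Morita classes of {\em tensor} categories.
\end{Remark}

Now let $k$ be algebraically closed, and fix $\zeta\ne1$ with $\zeta^{N/n}=1$. The element $g_1^n$ is central in $H$, and its order $N/n$ is non-zero in $k$. Hence
$$\oH=H/(g_1^n-\zeta)$$
is a direct factor of the algebra $H$. It is graded, and its component of degree zero is $\oU=U/(g_1^n-\zeta)$, of dimension $n^{2m}$.

\begin{Lemma}\label{basic}
Suppose that $\oU$ is semisimple and that all its simple modules have the same dimension $\ell$. Identify each of them with $k^\ell$ in any way, and let $M\cong M_\ell(k)$ be the diagonal subalgebra of $\oU=\prod_XM_\ell(k)$. Let $B$ be the centralizer of $M$ in $\oH$, so that $\oH=M\ot B$. Then:
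\begin{enumerate}
\item $\Gamma_{\oH}\cong B$. The vertices are the central idempotents $e_X$ of $\oU$ attached to the simple modules $X$.
\item $\dim e_{X'}B(d)e_X=[R(d)\ot X:X']$.
\item If $[V_i\ot X:X']=0$ then $e_{X'}v_ie_X=0$. If $[V_i\ot X:X']=1$ then $e_{X'}v_ie_X=f\ot p$, where $0\ne f\in M$ and $p$ is a basis of the component of $e_{X'}Be_X$ in the multidegree of $v_i$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The algebra $B$ is graded, with $B(0)=\bigoplus_Xke_X$. Like $\oH$, it is generated in total degrees $0$ and $1$. So $B$ is basic, and the $d$th power of its radical is $\bigoplus_{j\ge d}B(j)$. This proves 1. For 2, note that
$$R(d)\ot X\cong\oH(d)\ot_{\oU}X\cong k^\ell\ot B(d)e_X$$
as $U$-modules. Part 3 follows from 2, because the component of $e_{X'}\oH e_X$ in the multidegree of $v_i$ is $\oU(e_{X'}v_ie_X)\oU$.
\end{proof}

\section{The Family $H_t$}
Take $m=2$, $\alpha_1=1$, $\alpha_2=t\in k$ and $\lambda_{21}=q-1$. Denote the resulting Hopf algebras by $U_t\subset H_t$, so that $\dim H_t=Nn^7$. We write $a,b$ for $g_1,g_2$ and $x,y$ for $x_1,x_2$. We write $V$ and $W$ for $V_1$ and $V_2$, with bases $v,v'$ and $w,w'$. Then $b=ac$, and
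\begin{gather*}
ax=qxa,\qquad ay=q^{-1}ya,\qquad x^n=a^n-1,\qquad y^n=t(a^n-1),\\
yx-qxy=(q-1)(1-ca^2).
\end{gather*}
Thus $U_t/(c-1)$ is the Hopf algebra ${\cal U}_{(n,N,1,q^{-1},1,t,1-q)}$ of \cite{G}, with the opposite comultiplication. By Proposition \ref{general}(4),
\begin{gather}
aw=wa,\qquad xw=wx,\qquad av=q^{-1}va,\qquad yv=vy,\label{lin}\\
vw=qwv,\label{mixed}\\
yw^2-(1+q)wyw+qw^2y=0,\qquad v^2x-(1+q)vxv+qxv^2=0.\label{serre}
\end{gather}
Both $\kappa_{12}$ and $\kappa_{21}$ equal $\kappa=(q-1)^2/q$. Hence $v\mapsto w'$, $v'\mapsto\kappa w$ is an isomorphism of $U_t$-modules $V\to W$.

Until the end of the proof of Proposition \ref{value}, $k$ is algebraically closed and $\zeta$ is as in Section 2. Choose $\rho\in k^*$ with
\begin{equation}\label{rho}
(1-\zeta\rho^n)(1-\zeta\rho^{-n})=(-1)^n(\zeta-1)^2\,t.
\end{equation}
We assume that $t\ne0$ and $\rho^{2n}\ne1$. This excludes at most three values of $t$. Let $\Sigma$ be the set of the $n^2$ pairs $(r,s)=(q^i\rho,q^j\rho^{-1})$. Every such pair satisfies $r^n\ne s^n$.

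Fix $n\times n$ matrices $a,x$ with $a^n=\zeta$, $x^n=\zeta-1$ and $ax=qxa$, for instance a diagonal matrix and a weighted cyclic shift. They generate $M_n(k)$, and $x^{-1}f(a)=f(qa)x^{-1}$ for every polynomial $f$.

\begin{Lemma}\label{simple}
For $(r,s)\in\Sigma$, the matrices $a,x$ together with
$$c=q^{-1}rs,\qquad y=y_{r,s}:=-(1-ra)(1-sa)x^{-1}$$
define a simple $\oU$-module $X(r,s)$. The algebra $\oU$ is semisimple, and these are its simple modules, without repetition.
\end{Lemma}
\begin{proof}
We have $yx=-(1-ra)(1-sa)$ and $xy=-(1-q^{-1}ra)(1-q^{-1}sa)$. Therefore $yx-qxy=(q-1)(1-q^{-1}rsa^2)$. By (\ref{rho}),
$$y^n=(-1)^n(1-\zeta r^n)(1-\zeta s^n)(\zeta-1)^{-1}=t(\zeta-1).$$
The other relations are clear. An isomorphism $X(r,s)\to X(r',s')$ commutes with $a$ and $x$, so it is a scalar. Comparing $c$ and then $y$ gives $rs=r's'$ and $r+s=r'+s'$. Since $r'^n=r^n\ne s^n$, we get $(r,s)=(r',s')$. We have found $n^2$ distinct simple modules of dimension $n$, and $\dim\oU=n^4$.
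\end{proof}

The representations of liftings of quantum planes are studied in general in \cite{AB,CK}. The factor $U_t/(a^n-1)$ does not involve $t$. So by the lemma the algebra $U_t$ is, up to isomorphism, the same for all but finitely many $t$.

\begin{Lemma}\label{tensor}
Both $V\ot X(r,s)$ and $W\ot X(r,s)$ are isomorphic to $X(qr,s)\oplus X(r,qs)$.
\end{Lemma}
\begin{proof}
Put $z_s=(1-sa)x^{-1}$. Direct multiplication gives
\begin{gather}
az_s=q^{-1}z_sa,\qquad y_{qr,s}z_s=z_sy_{r,s},\label{z1}\\
y_{qr,s}-qy_{r,s}=(q-1)z_s,\qquad xz_s-q^{-1}z_sx=1-q^{-1}.\label{z2}
\end{gather}
For example, both sides of the second identity in (\ref{z1}) are equal to $-(1-qra)(1-sa)(1-qsa)x^{-2}$. On $W\ot X(r,s)$ we have
\begin{align*}
x(w\ot u)&=w\ot xu,& x(w'\ot u)&=\kappa w\ot u+q^{-1}w'\ot xu,\\
y(w\ot u)&=w'\ot u+qw\ot yu,& y(w'\ot u)&=w'\ot yu,
\end{align*}
and $c$ acts by $rs$. So (\ref{z1}) and (\ref{z2}) say that
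$$w\ot u\mapsto u,\qquad w'\ot u\mapsto(q-1)z_su$$
is a module map onto $X(qr,s)$. The formulas defining $X(r,s)$ are symmetric in $r$ and $s$, so there is also a module map onto $X(r,qs)$. Counting dimensions proves the claim for $W$, and $V\cong W$.
\end{proof}

\begin{Proposition}\label{value}
For $(r,s)\in\Sigma$, let $e_0,e_1,e_2,e_3$ be the vertices of $\oH$ attached to $(r,s)$, $(qr,s)$, $(r,qs)$, $(qr,qs)$. They form a configuration of Type I with value $F(r/s)$, where
$$F(z)=\frac{q(z-1)^3(z-q^2)}{(z-q)^3(qz-1)}.$$
In particular $F(\rho^2)\in I(H_t)$.
\end{Proposition}
\begin{proof}
We apply Lemma \ref{basic}. Here $M$ is the subalgebra generated by $a$ and $x$.

{\em The arrows.} Let $ji$ be one of $10,20,31,32$. By Lemma \ref{tensor}, the space $E(e_j,e_i)$ has a basis $\phi_{ji},\psi_{ji}$ with $e_jve_i=f\ot\phi_{ji}$ and $e_jwe_i=f'\ot\psi_{ji}$, where $f,f'\in M$ are non-zero. By (\ref{lin}), $f'$ commutes with $a$ and $x$, so it is a scalar.

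To find $f$, take $ji=10$. By (\ref{lin}), $af=q^{-1}fa$ and $y_{qr,s}f=fy_{r,s}$. Since $t\neq0$, the matrix $y_{r,s}$ is invertible. Hence $z_s$ is invertible, and $a$ and $y_{r,s}$ generate $M$. By (\ref{z1}), $z_s^{-1}f$ commutes with both, so $f$ is a multiple of $z_s$. The other three cases are the same. After rescaling the bases, $e_jwe_i=1\ot\psi_{ji}$ and
\begin{align*}
e_1ve_0&=z_s\ot\phi_{10},& e_3ve_1&=z_{qr}\ot\phi_{31},\\
e_2ve_0&=z_r\ot\phi_{20},& e_3ve_2&=z_{qs}\ot\phi_{32}.
\end{align*}
Give $\phi$ the index $0$ and $\psi$ the index $1$. For example, $P_{01}=\phi_{31}\psi_{10}$ and $Q_{10}=\psi_{32}\phi_{20}$. By Lemma \ref{tensor}, $E(e,e_0)=0$ unless $e$ is $e_1$ or $e_2$. So the $P_{ij}$ and $Q_{ij}$ together span $e_3B(2)e_0$.

{\em The space $e_3B(2)e_0$ has dimension at least $4$.} Put $X=X(r,s)$ and $X'=X(qr,qs)$. By Proposition \ref{general},
$$R(2)\cong(V\ot V)/K_V\ \oplus\ (V\ot W)\ \oplus\ (W\ot W)/K_W,$$
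where $K_V,K_W$ are the spaces of quadratic relations. By Lemma \ref{tensor}, $X'$ occurs twice in each of $V\ot V\ot X$, $V\ot W\ot X$ and $W\ot W\ot X$.

The line $L$ spanned by $v\ot v'-v'\ot v$ is a submodule, since by (\ref{hecke}) it is the image of $\sigma-q$. If $n>2$ then $K_V=L$. If $n=2$ then $K_V/L$ is spanned by $v\ot v$ and $v'\ot v'$. The group $G$ acts trivially on this quotient, so $x$ and $y$ act by zero, and $(K_V/L)\ot X\cong X\oplus X$. In both cases $[K_V\ot X:X']=[L\ot X:X']\le1$. The same holds for $K_W$. Hence $[R(2)\ot X:X']\ge1+2+1$, and Lemma \ref{basic}(2) gives the claim.

{\em The relations.} Multiplying (\ref{mixed}) by $e_3$ on the left and $e_0$ on the right gives
$$z_{qr}\ot P_{01}+z_{qs}\ot Q_{01}=qz_s\ot P_{10}+qz_r\ot Q_{10}.$$
The matrices $x^{-1}$ and $ax^{-1}$ are linearly independent, so
\begin{equation}\label{r1}
P_{01}+Q_{01}=qP_{10}+qQ_{10},\qquad rP_{01}+sQ_{01}=sP_{10}+rQ_{10}.
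\end{equation}
Next put $f_{r,s}=(1-ra)(1-sa)$. Then
\begin{equation}\label{f}
f_{qr,qs}-(1+q)f_{qr,s}+qf_{r,s}=(q-1)(qr-s)a.
\end{equation}
Multiply the relations (\ref{serre}) by $e_3$ and $e_0$ in the same way. In the first, the coefficient of $P_{11}$ is $y_{qr,qs}-(1+q)y_{qr,s}+qy_{r,s}$, which is (\ref{f}) times $-x^{-1}$. In the second, the coefficient of $P_{00}$ is
$$z_{qr}z_sx-(1+q)z_{qr}xz_s+qxz_{qr}z_s=\bigl(f_{qr,qs}-(1+q)f_{qr,s}+qf_{r,s}\bigr)x^{-1}.$$
The coefficients of $Q_{11}$ and $Q_{00}$ are obtained by exchanging $r$ and $s$. Therefore
\begin{equation}\label{r2}
(qr-s)P_{ii}=(r-qs)Q_{ii}\qquad(i=0,1).
\end{equation}

{\em The value.} Since $qr\ne s$, we can solve (\ref{r1}) and (\ref{r2}) for the $P_{ij}$. So the four $Q_{ij}$ span $e_3B(2)e_0$, and by the dimension bound they are a basis. With the indices ordered as $00,01,10,11$, the solution is
$$\tau=\frac1{qr-s}\begin{pmatrix}r-qs&0&0&0\\0&(1-q)s&q(r-s)&0\\0&r-s&(1-q)r&0\\0&0&0&r-qs\end{pmatrix},$$
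and hence
$$\tau'=\frac1{qr-s}\begin{pmatrix}r-qs&0&0&(1-q)s\\0&0&q(r-s)&0\\0&r-s&0&0\\(1-q)r&0&0&r-qs\end{pmatrix}.$$
We have
\begin{align*}
(1-q)^2rs-q(r-s)^2&=(r-qs)(s-qr),\\
(r-qs)^2-(1-q)^2rs&=(r-s)(r-q^2s).
\end{align*}
It follows that
$$\det\tau=\frac{(r-qs)^3(s-qr)}{(qr-s)^4}\ne0,\qquad \det\tau'=\frac{-q(r-s)^3(r-q^2s)}{(qr-s)^4}.$$
So the $P_{ij}$ are also a basis, and the value is $F(r/s)$. The last assertion follows from Lemma \ref{inv}, since $\oH$ is a direct factor of $H_t$.
\end{proof}

The matrix $\tau$ has the familiar six-vertex form. The computation above is an analogue of that of the exchange matrices, or $6j$-symbols, of quantum $sl_2$; compare \cite{EV}.

\begin{Theorem}\label{main}
Let $k$ be a field containing a primitive $n$th root of unity, $n\ge2$, and let $N>n$ be a multiple of $n$ which is non-zero in $k$. Consider the pointed Hopf algebras $H_t$, $t\in k$, of dimension $Nn^7$. Then any Morita class of algebras contains $H_t$ for only finitely many $t$. The same is true of the algebras $H_t\ot A_t$, for any choice of finite dimensional algebras $A_t$.
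\end{Theorem}
\begin{proof}
The construction of $H_t$ and Morita equivalence are both compatible with extension of scalars, so we may assume that $k$ is algebraically closed. Fix $\zeta$, and discard the values of $t$ excluded after (\ref{rho}). Fix a finite dimensional algebra $A$, and suppose that $H_t\ot A_t$ is Morita equivalent to $A$. By Proposition \ref{value} and Lemma \ref{inv}, $F(\rho^2)$ lies in the finite set $I(A)$.

The rational function $F$ is non-zero, and it vanishes at $z=1$ because $q\ne1$. So it is not constant, and there are finitely many possibilities for $\rho$. By (\ref{rho}), $\rho$ determines $t$.
\end{proof}

\begin{Corollary}\label{kap}
Over any infinite field containing a root of unity other than $1$, there are infinitely many pointed Hopf algebras of one dimension which are pairwise not Morita equivalent, and in particular not isomorphic, as algebras. If the characteristic is not $2$, this happens in every dimension divisible by $512$. Over $\mathbb C$ it happens in every dimension $ln^8$ with $l,n\ge2$, for example in dimension $p^9$ for every prime $p$.
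\end{Corollary}
\begin{proof}
For the first assertion take $N=n^2$. For the second take $n=2$ and $N=4$, and tensor with a group algebra. For the third take $N=ln$.
\end{proof}

\begin{Corollary}\label{variants}
Let $k,n,N$ be as in Theorem \ref{main}, with $k$ infinite.
\begin{enumerate}
\item There are infinitely many self dual Hopf algebras of dimension $N^2n^{14}$, no two of which are isomorphic as algebras or as coalgebras.
\item The quasitriangular Hopf algebras of dimension $N^2n^{14}$ have infinitely many coalgebra types.
\item If $k$ is uncountable, the algebras $H_t$ lie in uncountably many derived equivalence classes.
\end{enumerate}
\end{Corollary}
\begin{proof}
1. Apply the theorem to $H_t\ot H_t^*$. Two self dual Hopf algebras are isomorphic as coalgebras exactly when they are isomorphic as algebras.

2. The Drinfeld double $D(H_t)$ is $H_t^{*cop}\ot H_t$ as a coalgebra. So the opposite of its dual algebra is $H_t\ot(H_t^*)^{op}$, and the theorem applies.

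3. A tilting complex remains one after extension of scalars, so we may apply Lemma \ref{derived} over the algebraic closure of $k$. Together with the theorem, it shows that a derived equivalence class contains $H_t$ for only countably many $t$.
\end{proof}

\begin{Example}\label{512}
Take $n=2$ and $N=4$. We claim that the $512$-dimensional Hopf algebras $H_2,H_3,H_4,\dots$, which are defined over $\mathbb Q$, are pairwise not Morita equivalent as algebras over $\mathbb C$.

Here $q=\zeta=-1$, and (\ref{rho}) reads $\rho^2+\rho^{-2}=4t-2$. The excluded values are $t=0,1$. We have $F(z)=(z-1)^4/(z+1)^4$, so $F(\rho^2)=(1-1/t)^2$. The algebra $\oH_t$ has four vertices, arranged in a square. All its configurations are those of Proposition \ref{value}, possibly with $r$ and $s$ exchanged. Since $F(1/z)=F(z)$ and $F(-z)=1/F(z)$,
$$I(\oH_t)=\{(1-1/t)^2,\ (1-1/t)^{-2}\}.$$
These sets are distinct for $t=2,3,4,\dots$. Finally, $H_t=H_t/(a^2-1)\times\oH_t$, and the first factor does not depend on $t$. By uniqueness of the block decomposition, if $H_t$ and $H_{t'}$ are Morita equivalent then so are $\oH_t$ and $\oH_{t'}$. This proves the claim.
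\end{Example}

\section{The Family $H_\Lambda$}
In this section $k$ is algebraically closed of characteristic different from $2$, and $\iota\in k$ is a square root of $-1$. Take $n=2$, $N=4$, an even $m\ge4$, and $\alpha_i=-1/2$ for all $i$. The remaining parameters form a symmetric matrix $\Lambda=(\lambda_{ij})$, in which we put $\lambda_{ii}=1$. We regard $\Lambda$ as a point of $k^D$, where $D=m(m-1)/2$. The resulting pointed Hopf algebra $H_\Lambda$ has dimension $2^{4m+1}$.

Assume that all principal minors of $\Lambda$ are non-zero. We have $\zeta=-1$, so $g_i^2=-1$ in $\oU$. The elements $g_ig_j^{-1}$ are central involutions of $\oU$. Hence $\oU$ is a product of algebras $\oU_\epsilon$ of dimension $2^{m+1}$, indexed by vectors $\epsilon\in\{\pm1\}^m$ up to a common sign. In $\oU_\epsilon$,
$$g_ig_j^{-1}=\epsilon_i\epsilon_j,\qquad x_ix_j+x_jx_i=\lambda_{ij}(1+\epsilon_i\epsilon_j)\qquad(\text{all }i,j).$$
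So $\oU_\epsilon$ is the Clifford algebra of a non-degenerate form of odd rank $m+1$, on the generators $x_1,\dots,x_m$ and any one $g_l$. It is semisimple and has two simple modules, both of dimension $2^{m/2}$. We say that these have {\em type} $\epsilon$. In particular Lemma \ref{basic} applies.

\begin{Lemma}\label{flip}
Let $X$ be a simple module of type $\epsilon$, and let $\epsilon'$ be obtained by changing the sign of $\epsilon_i$. Then $V_i\ot X$ is the direct sum of the two simple modules of type $\epsilon'$.
\end{Lemma}
\begin{proof}
Let $U'$ be the Hopf subalgebra generated by $G$ and the $x_l$ with $l\ne i$. Then $U=U'\oplus x_iU'$, so $V_i=U\ot_{U'}kv_i$. Let $X'$ be simple of type $\epsilon'$. By Frobenius reciprocity, $\Hom_U(V_i\ot X,X')$ is the space of linear maps $X\to X'$ which commute with $x_l,g_l$ for $l\ne i$ and anticommute with $g_i$. The last condition follows from the others, by the choice of $\epsilon'$.

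The elements $x_l,g_l$ with $l\ne i$ act on $X$ and on $X'$ through the same non-degenerate Clifford algebra of rank $m$. This is a matrix algebra of size $2^{m/2}$, so the space of maps has dimension $1$. Counting dimensions finishes the proof.
\end{proof}

For $i<j$, let $\left(\begin{smallmatrix}s_{ii}&s_{ij}\\ s_{ij}&s_{jj}\end{smallmatrix}\right)$ be the Schur complement in $\Lambda$ of the principal submatrix on the indices other than $i,j$. Its diagonal entries are ratios of principal minors, hence non-zero. Choose square roots of them, and then $\nu,\nu'\in k^*$ with
\begin{equation}\label{nu}
\nu+\nu^{-1}=\frac{2s_{ij}}{\sqrt{s_{ii}}\sqrt{s_{jj}}},\qquad \nu'+\nu'^{-1}=2\lambda_{ij}.
\end{equation}
Put $\theta_{ij}=\nu\nu'$.

\begin{Proposition}\label{cross}
If $\theta_{ij}^2\ne1$, then $\left(\frac{1+\theta_{ij}}{1-\theta_{ij}}\right)^2\in I(H_\Lambda)$.
\end{Proposition}
\begin{proof}
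To simplify the notation let $(i,j)=(1,2)$. We consider only the four types with $\epsilon_3=\dots=\epsilon_m=1$, and label them by $(\epsilon_1,\epsilon_2)$. In each of the four algebras $\oU_\epsilon$, the elements $x_3,\dots,x_m$ generate the same non-degenerate Clifford algebra $C\cong\End(Y)$ of even rank. It contains an even element $\omega$ with $\omega^2=1$ which anticommutes with $x_3,\dots,x_m$.

For $l=1,2$ let $u_l$ be the orthogonal projection of $x_l$ to the span of $x_3,\dots,x_m$, for the form with Gram matrix $\Lambda$. Put
$$\xi_l=\Bigl(x_l-\tfrac12(1+g_lg_m^{-1})u_l\Bigr)\omega,\qquad \gamma=g_m\omega.$$
These elements commute with $C$. Also $\gamma^2=-1$, and $\gamma$ anticommutes with $\xi_1$ and $\xi_2$. We have $\xi_l^2=a_l^2$, where $a_l=\sqrt{s_{ll}}$ if $\epsilon_l=1$ and $a_l=1$ if $\epsilon_l=-1$. Finally, $\xi_1\xi_2+\xi_2\xi_1$ equals $2s_{12}$ in type $(1,1)$, equals $2\lambda_{12}$ in type $(-1,-1)$, and vanishes in the two mixed types.

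Each simple module of these types can therefore be identified with $Y\ot k^2$, where $C$ acts on the first factor and
$$\gamma=\begin{pmatrix}\iota&0\\0&-\iota\end{pmatrix},\qquad \xi_1=a_1\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \xi_2=a_2\begin{pmatrix}0&\mu^{-1}\\ \mu&0\end{pmatrix}$$
act on the second. The two modules have $\mu=\nu^{\pm1}$ in type $(1,1)$, $\mu=\nu'^{\pm1}$ in type $(-1,-1)$, and $\mu=\pm\iota$ in each mixed type. We use these identifications in Lemma \ref{basic}.

Let $e$ be the vertex of type $(1,1)$ with $\mu=\nu$, and $f$ the vertex of type $(-1,-1)$ with $\mu=\nu'$. Let $e_1,e_2$ be the vertices of type $(-1,1)$, and $e_3,e_4$ those of type $(1,-1)$. Since $m>2$, changing different signs in a type gives different types. So by Lemma \ref{flip} all the spaces $E(e_l,e)$ and $E(f,e_l)$ have dimension $1$. The products $p_1,\dots,p_4$ span the component of $fBe$ in the multidegree of $v_1v_2$. By Lemmas \ref{basic}(2) and \ref{flip}, this component has dimension $2$.

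Consider the matrix factors of the components of $v_1$ and $v_2$, as in Lemma \ref{basic}(3). The element $v_2$ commutes with $x_l,g_l$ for $l\ne2$. So its matrix factors intertwine $C$, $\gamma$ and $\xi_1$, and are scalars. Likewise the matrix factors of $v_1$ intertwine $C$, $\gamma$ and $\xi_2$. From a module with parameter $\mu$ to one with parameter $\mu'$, such a factor is a multiple of $1\ot\diag(1,\mu'/\mu)$.

Absorb the scalars into the $p_l$. With a suitable numbering, the relation $f(v_1v_2+v_2v_1)e=0$ becomes
$$\sum_{l=1}^4\diag(1,z_l)\ot p_l=0,\qquad z_1=-z_2=\iota/\nu,\quad z_3=-z_4=\iota\nu'.$$
That is, $\sum p_l=0$ and $\sum z_lp_l=0$. The $z_l$ are distinct because $\theta_{12}^2\ne1$, so any two of the $p_l$ span the plane. We thus have a configuration of Type II. Solving for $p_1$ and $p_2$ shows that its value is
$$\frac{(z_2-z_3)(z_1-z_4)}{(z_2-z_4)(z_1-z_3)}=\left(\frac{1+\nu\nu'}{1-\nu\nu'}\right)^2.$$
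By Lemma \ref{inv} this value lies in $I(H_\Lambda)$.
\end{proof}

\begin{Theorem}\label{many}
Let $m\ge4$ be even. There is a dense Zariski open subset $O\subset k^{m(m-1)/2}$ such that any Morita class of algebras contains the $2^{4m+1}$-dimensional pointed Hopf algebra $H_\Lambda$ for only finitely many $\Lambda\in O$.
\end{Theorem}
\begin{proof}
Treat the $\lambda_{ij}$, $i<j$, as indeterminates, and let $\mathfrak m$ be the maximal ideal of the power series ring in them. For each pair $i<j$ we have $s_{ii}\equiv s_{jj}\equiv1$ and $s_{ij}\equiv\lambda_{ij}$ modulo $\mathfrak m^2$. By Hensel's lemma we can choose the square roots in (\ref{nu}) as power series with constant term $1$, and $\nu,\nu'$ as power series with constant term $\iota$. Then $\nu\equiv\nu'\equiv\iota+\lambda_{ij}$, so
$$\theta_{ij}\equiv-1+2\iota\lambda_{ij}\pmod{\mathfrak m^2}.$$
Thus the $D$ series $\theta_{ij}+1$ are formal coordinates. In particular the $\theta_{ij}$ are algebraically independent over $k$.

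Let $Z$ be the affine variety whose coordinate ring is generated by the $\lambda_{ij}$ and all the chosen series. These series are algebraic over the field of rational functions in the $\lambda_{ij}$, so $Z$ is irreducible of dimension $D$. Both maps $\Lambda:Z\to k^D$ and $\theta=(\theta_{ij}):Z\to k^D$ are dominant. Hence there is a dense open subset $Z^\circ$ on which $\theta$ has finite fibres, the principal minors of $\Lambda$ do not vanish, and all $\theta_{ij}^2\ne1$. Let $O$ be a dense open subset of $k^D$ contained in $\Lambda(Z^\circ)$.

Fix a finite dimensional algebra $A$. Let $z\in Z^\circ$ be such that $H_{\Lambda(z)}$ is Morita equivalent to $A$. Since $I(A)$ is finite, Proposition \ref{cross} leaves finitely many possibilities for $\theta(z)$. So there are finitely many possibilities for $z$, and hence for $\Lambda(z)$.
\end{proof}

\end{document}
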